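# Reflection Positivity for Categorical Symmetries, *or* Why Unitarity Needs Integer $n$ and Integer $d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binder and Rychkov proved that a conformal field theory with a Deligne category symmetry is non-unitary. We replace their conformal assumptions by cluster decomposition and strengthen their conclusion. In the continuum or on a lattice, the singlet sector of a clustering theory is reflection positive if and only if its states come from an ordinary unitary theory with a compact symmetry group. For $O(n)$ symmetry with non-integer $n>0$ we exhibit a negative-norm singlet made of $2\lfloor n\rfloor+4$ fields, and show that this number is optimal. The same construction proves non-unitarity in non-integer spacetime dimension without perturbation theory.

## 1 Introduction

Field theories are often continued to a non-integer number of components $n$, or to a non-integer dimension $d$. Unitarity is believed to be lost in both cases.

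For internal symmetries the general result is due to Binder and Rychkov [1]. They describe the symmetry by a tensor category $\mathcal C$, such as Deligne's $\widetilde{\rm Rep}\,O(n)$. Their Theorem 7.2 says that a real CFT with faithful symmetry $\mathcal C$ and a reflection-positive singlet sector has $\mathcal C\simeq{\rm Rep}\,G$.

The proof uses the crossing equation. It needs conformal invariance, a convergent OPE, and a real, discrete, diagonalizable spectrum above a unique vacuum. Massive theories, lattice models and ordered phases are therefore not covered. Neither are logarithmic CFTs, which include the 2d $O(n)$ and Potts models [2]. For non-integer $d$, non-unitarity is stated in [1] as an expectation.

Our results are as follows:

- Cluster decomposition can replace all the conformal assumptions. Positivity of singlets then forces the group to be compact and makes *every* sector positive (Theorem 3.2). Fermions and spontaneously broken phases are included.
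- The violation of positivity occurs in an explicit correlator of the basic fields, whose order is optimal (Theorem 4.1 and Proposition 4.2).
- Clustering theories in non-integer $d>2$, and CFTs in non-integer $d>1$, are non-unitary (Theorems 5.1 and 5.2). In a CFT with a scalar primary of dimension at least $(d-1)/2$, the negative-norm state can be taken to be a Lorentz scalar.

For non-integer $d$, negative norms were found by Hogervorst, Rychkov and van Rees in the free theory and in the $\epsilon$-expansion [3]. They conjectured that unitarity fails at the Wilson–Fisher fixed point for all non-integer $d$ between 2 and 4. Further perturbative examples are in [4]. For non-integer $n$, failure of positivity is known for free fields and their bilinears [5,6], for loop-soup occupation fields [7], and for the random-cluster measure on a torus [8].

Our tools have a long history. Deducing an integer dimension from positivity of antisymmetrizers goes back to Doplicher, Haag and Roberts [9]; see also [10]. We obtain the group from the Doplicher–Roberts theorem [11,12]. Positivity and exact factorization lead to similar reconstructions for graph parameters [13] and, in recent work of McNamara and Wang, for partition functions on closed manifolds [14]. Here the only input is the set of Euclidean correlators. No operator algebra, partition function or positivity in charged sectors is assumed.

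Section 2 lists the assumptions. Section 3 proves the reconstruction theorem, with its categorical part in Appendix A. Section 4 constructs the negative-norm state, and section 5 treats non-integer $d$.

## 2 What do we need to assume?

### 2.1 Categories and correlators

Let $\mathcal C$ be a semisimple symmetric tensor category over $\mathbb C$, taken to be strict, with braiding $\beta$. As in [1], it has a conjugation $*$: an antilinear, involutive, symmetric monoidal functor such that $a^*$ is dual to $a$. In particular dimensions are real.

Semisimplicity costs little. Suppose that $\mathcal C$ is only Karoubian, with finite-dimensional Hom spaces and traceless nilpotent endomorphisms. This includes abelian tensor categories and Deligne categories at integer parameter. Its quotient by negligible morphisms is then semisimple [15, Theorem 2.6] and has the same singlet correlators, so we may work there.

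Spacetime may be a continuum or a lattice. Fix a hyperplane, the *mirror*. All insertions lie off the mirror, and in the continuum they are distinct. Each field $\phi_i$ has a type $a_i\in\mathcal C$. A *composite of type $b$* is a finite sum of terms

$$\big(\phi_1(x_1)\cdots\phi_m(x_m)\big)\circ f,\qquad f:b\to a_1\otimes\cdots\otimes a_m ,\quad m\ge0 .$$

Its correlator is a morphism $\langle\Psi\rangle:b\to\mathbf 1$, with $\langle1\rangle=1$ and $\langle\Psi\circ f\rangle=\langle\Psi\rangle\circ f$. Reordering fields composes the correlator with $\beta$. These are the axioms of [1, §7.1].

We write $A_\pm(b)$ for the composites of type $b$ supported in the upper or lower half-space. A *singlet* is a composite of type $\mathbf 1$.

### 2.2 Three assumptions

By a *symmetry* we mean an invertible linear map on fields which preserves types and correlators.

**(R) Reflection.** There is an antilinear involution $\Theta:A_\pm(b)\to A_\mp(b^*)$, extended to all composites, with

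$$\Theta(\Psi\Phi)=\Theta\Psi\,\Theta\Phi,\qquad \Theta(\Psi\circ f)=\Theta\Psi\circ f^*,\qquad\langle\Theta\Psi\rangle=\langle\Psi\rangle^* .$$

**(C) Clustering.** There are symmetries $T_s$, commuting with $\Theta$ and preserving each half-space, such that $\langle X\,T_sY\rangle\to\langle X\rangle\otimes\langle Y\rangle$ as $s\to\infty$, for all $X$ and $Y$.

**(F) Flip.** Some symmetry exchanges the two half-spaces.

Usually $T_s$ is a translation parallel to the mirror, and the flip is a reflection or a rotation by $\pi$. No rate of clustering is required. Fermions are described by odd objects of $\mathcal C$. Their usual order-reversing reflection takes the form (R) once it is multiplied by $i$ on odd composites.

The theory is *real* if there is also a map $\Psi\mapsto\Psi^*$ which obeys the identities in (R), preserves each half-space and commutes with $\Theta$.

For $\Psi\in A_+(b)$ define

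$$K_\Psi=\langle\Theta\Psi\,\Psi\rangle:\ b^*\otimes b\to\mathbf 1 .$$

For a singlet this is a real number, its *norm* $\|\Psi\|^2$. The singlet sector is *reflection positive* if all these norms are non-negative.

A simple object $a$ is *visible* if $K_\Psi\ne0$ for some $\Psi\in A_+(a)$. By polarization, composites of any other simple type are null states. Let $\mathcal C_{\rm vis}$ be the full subcategory of direct sums of visible objects.

### 2.3 Hermitian forms

A *form* on $b$ is a morphism $K:b^*\otimes b\to\mathbf 1$ with $K^*=K\circ\beta$. By (R), each $K_\Psi$ is a form. We write

$$K(f,g)=K\circ(f^*\otimes g),\qquad K[f]=K(f,f),\qquad K\boxtimes L=(K\otimes L)\circ({\rm id}\otimes\beta\otimes{\rm id}).$$

A form is *non-degenerate* if it identifies $b^*$ with the dual of $b$. This property is preserved by $\boxtimes$.

The forms on a simple object $c$ make up a real line. Fix a non-zero one, $K_c$. For a form $K$ on $b$, the equation

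$$K(f,g)=Q_c(f,g)\,K_c,\qquad f,g:c\to b,\tag{2.1}$$

defines an ordinary Hermitian form $Q_c$ on ${\rm Hom}(c,b)$. Non-isomorphic simple objects are orthogonal, so $K$ is non-degenerate exactly when every $Q_c$ is.

**Proposition 2.1.** *Let $K\neq0$ be a form on a simple object $a$ of dimension $n$, and let $\gamma:\mathbf 1\to a\otimes a^*$ be its inverse copairing. For $\sigma\in S_k$, let $\gamma_\sigma:\mathbf 1\to a^{\otimes k}\otimes a^{*\otimes k}$ join the $i$-th copy of $a$ to the $\sigma(i)$-th copy of $a^*$ by $\gamma$. Then*

$$\big(K^{\boxtimes k}\boxtimes K^{*\boxtimes k}\big)(\gamma_\sigma,\gamma_\tau)=n^{{\rm cyc}(\sigma^{-1}\tau)},\tag{2.2}$$

*where ${\rm cyc}$ counts cycles.*

*Proof.* The copairing inverse to $K^*=K\circ\beta$ is $\gamma^*=\beta\circ\gamma$. The string diagram of the left side consists of one closed loop for each cycle of $\sigma^{-1}\tau$. The zig-zag relations reduce each loop to ${\rm tr}({\rm id}_a)=n$. ∎

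## 3 From singlets to the full theory

### 3.1 Completeness and reconstruction

For a compact group $G$ and a central element $z$ with $z^2=1$, let ${\rm Rep}(G,z)$ be the category of finite-dimensional unitary representations. They are graded by $z$, and the braiding carries the usual sign on odd vectors.

**Theorem 3.1** ("Completeness of the spectrum"). *Assume (R), (C) and (F). Then $\mathcal C_{\rm vis}$ is closed under tensor products and duals.*

**Theorem 3.2** ("Reconstruction"). *Assume (R), (C) and (F). The following are equivalent:*

1. *The singlet sector is reflection positive.*
2. *There are a compact group $G$, a central $z$ with $z^2=1$, a symmetric tensor equivalence $F:\mathcal C_{\rm vis}\to{\rm Rep}(G,z)$, and a conjugation $j$ on $F$, such that*
$$F(K_\Psi)(jv\otimes v)\ge0\quad\text{for all } b\in\mathcal C_{\rm vis},\ \Psi\in A_+(b),\ v\in F(b).\tag{3.1}$$

*If these hold and the theory is real, then $z=1$.*

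A *conjugation on $F$* is a natural family of antilinear maps $j:F(b)\to F(b^*)$. We require $j^2=1$, that $j$ is complex conjugation on $F(\mathbf 1)$, and that $j(v\otimes w)=(-1)^{|v||w|}jv\otimes jw$.

Statement 2 describes an ordinary $G$-symmetric theory. Its fields are the components $\Psi(v)$, its correlators are $F(\langle\Psi\rangle)v$, and its reflection is $\Psi(v)\mapsto(\Theta\Psi)(jv)$. Inequality (3.1) is reflection positivity in all sectors.

Both theorems follow from the next proposition, which is proved in Appendix A.

**Proposition 3.3.** *Suppose that each $b\in\mathcal C$ carries a convex cone $\mathcal K(b)$ of forms containing $0$, with $1\in\mathcal K(\mathbf 1)$. Suppose that these cones are stable under $\boxtimes$ and under all pullbacks $K\mapsto K[f]$. Suppose also that the set of simple objects with $\mathcal K\neq0$ is closed under duals, and let $\mathcal C'$ consist of their direct sums. Then:*

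*(a) $\mathcal C'$ is closed under tensor products.*

*(b) If $\mathcal K(\mathbf 1)=[0,\infty)$, there are an equivalence $F:\mathcal C'\to{\rm Rep}(G,z)$ and a conjugation $j$ on $F$ with $F(K)(jv\otimes v)\ge0$ for all $b\in\mathcal C'$ and $K\in\mathcal K(b)$.*

*Proof of Theorems 3.1 and 3.2.* Let $\mathcal K(b)$ be the closed convex cone generated by the $K_\Psi$ with $\Psi\in A_+(b)$. It is stable under pullback because $K_\Psi[f]=K_{\Psi\circ f}$. Applying (C) with $X=\Theta\Psi\,\Psi$ and $Y=\Theta\Phi\,\Phi$ gives

$$K_{\Psi\,T_s\Phi}\longrightarrow K_\Psi\boxtimes K_\Phi .$$

By bilinearity and continuity the cones are stable under $\boxtimes$.

Let $a$ be visible, with $K_\Psi\ne0$, and let $R$ be the flip. Then $R\Theta\Psi\in A_+(a^*)$ has a non-zero correlator with $R\Psi\in A_-(a)=\Theta A_+(a^*)$. By polarization $a^*$ is visible.

Proposition 3.3 therefore applies, with $\mathcal C'=\mathcal C_{\rm vis}$. Part (a) gives Theorem 3.1. Statement 1 says that $\mathcal K(\mathbf 1)=[0,\infty)$, so part (b) gives statement 2. The converse is the case $b=\mathbf 1$ of (3.1).

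In a real theory $K_{\Psi^*}=K_\Psi^*$. For visible $a$, equation (2.2) with $k=1$ then shows that $\dim a\in\mathcal K(\mathbf 1)$, so $\dim a\geq0$. Odd representations have negative categorical dimension, and hence $z=1$. ∎

### 3.2 The conformal case

Let us check that this contains Theorem 7.2 of [1]. Take $T_s$ to be the dilatation contracting towards a point of the mirror. A convergent OPE with a unique lowest vacuum gives (C).

A singlet composite expands into local singlet operators, so their positivity implies statement 1. A positive form is Hermitian, which gives $\langle\Theta O\rangle=\langle O\rangle^*$ for singlets $O\in A_+(\mathbf 1)$. Translation invariance and semisimplicity extend this to (R). Reality then makes the linear reflection a symmetry, which gives (F).

Every non-zero operator has a non-zero two-point function. For a faithful symmetry we thus obtain $\mathcal C=\mathcal C_{\rm vis}\simeq{\rm Rep}\,G$, with the additional information that $G$ is compact and all sectors are positive. Logarithms and complex dimensions do not affect (C), provided that non-identity operators have ${\rm Re}\,\Delta>0$.

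### 3.3 Spontaneously broken phases

In an ordered phase, clustering holds in a pure vacuum with a smaller symmetry. Following [1, §7.6], we describe this by a symmetric tensor functor $B:\mathcal C\to\mathcal D$ commuting with $*$. The theory has symmetry $\mathcal D$, and its fields have types $B(a)$. A *$\mathcal C$-composite* is one built using only morphisms $B(f)$.

We say that $\mathcal D$ is the *unbroken category* if every morphism $B(b)\to\mathbf 1$ is the expectation value of some $\mathcal C$-composite in the upper half-space.

**Proposition 3.4.** *Assume (R) and (C), and let $\mathcal D$ be the unbroken category. If the $\mathcal C$-singlets are reflection positive, so are the $\mathcal D$-singlets.*

*Proof.* By taking direct sums, write a $\mathcal D$-singlet as $\Psi\circ f$, where $\Psi$ is a $\mathcal C$-composite of type $B(a)$ and $f:\mathbf 1\to B(a)$. Let $\eta:\mathbf 1\to a\otimes a^*$ be a coevaluation. By rigidity $f=({\rm id}\otimes v)\circ B(\eta)$ for some $v:B(a^*)\to\mathbf 1$. By assumption $v=\langle\Phi\rangle$ for a $\mathcal C$-composite $\Phi$.

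Consider the $\mathcal C$-singlet

$$O_M=\frac1M\sum_{i=1}^M\big(\Psi\,T_{s_i}\Phi\big)\circ B(\eta).$$

Send $s_M,\dots,s_1$ to infinity in turn. In $\|O_M\|^2$, each off-diagonal term tends to $M^{-2}\|\Psi\circ f\|^2$. Each diagonal term tends to $M^{-2}C$, where $C=(K_\Psi\boxtimes K_\Phi)[B(\eta)]$. Therefore

$$(1-M^{-1})\,\|\Psi\circ f\|^2+M^{-1}C\ge0 .$$

Now let $M\to\infty$. ∎

For example, let $\langle\phi\rangle\ne0$ break $O(n)$ to $O(n-1)$, with $n$ non-integer. The morphisms $B(\mathbf n)^{\otimes m}\to\mathbf 1$ are spanned by products of caps and copies of $\langle\phi\rangle$ [1, §7.5]. By (C) these products are limits of expectation values. Expectation values of a given type form a finite-dimensional vector space, which is closed, so $\widetilde{\rm Rep}\,O(n-1)$ is the unbroken category.

If the transverse components of $\phi$ are correlated across the mirror, an object of dimension $n-1$ is visible. Given (F), Theorem 3.2 then shows that even the $O(n)$ singlets violate positivity.

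## 4 An explicit negative-norm state

### 4.1 The determinant

Here we need less than (C). Call a sequence $\Psi_s\in A_+(a)$ *decoupling, with limit $K$*, if

$$\langle X\,\Theta\Psi_s\,\Psi_s\rangle\to\langle X\rangle\otimes K\qquad\text{for every } X.\tag{4.1}$$

Under (C), the sequence $T_s\Psi$ is decoupling with limit $K_\Psi$. Another source is a suitably rescaled field approaching the mirror, when the OPE with its image is dominated by the identity.

**Theorem 4.1** ("Explicit violation"). *Assume (R). Let $a$ be simple, and let $\Psi_s$ and $\Psi'_s$ be decoupling sequences of types $a$ and $a^*$, with non-zero limits $K$ and $K'$. Write $K'=\kappa K^*$ with $\kappa$ real, and put $\nu={\rm sgn}(\kappa)\dim a$. Suppose that $\nu$ is not a non-negative integer. Set $k=1$ if $\nu<0$, and $k=\lfloor\nu\rfloor+2$ otherwise.*

*Then some singlet built from $k$ members of each sequence has negative norm. Under (C), the singlet sector has negative-definite subspaces of arbitrarily large dimension.*

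*Proof.* For $\sigma\in S_k$ define

$$O_\sigma=\big(\Psi_{s_1}\cdots\Psi_{s_k}\Psi'_{s_{k+1}}\cdots\Psi'_{s_{2k}}\big)\circ\gamma_\sigma .$$

Send $s_{2k},\dots,s_1$ to infinity in turn. At each step (4.1) removes one composite together with its image. With $n=\dim a$, equation (2.2) gives

$$\langle\Theta O_\sigma\,O_\tau\rangle\longrightarrow\kappa^k\,n^{{\rm cyc}(\sigma^{-1}\tau)} .$$

Take $O=\sum_\sigma{\rm sgn}(\sigma)O_\sigma$ if $\kappa>0$, and $O=\sum_\sigma O_\sigma$ if $\kappa<0$. We use

$$\sum_{\sigma\in S_k}x^{{\rm cyc}(\sigma)}=x(x+1)\cdots(x+k-1),\qquad {\rm sgn}(\sigma)=(-1)^{k-{\rm cyc}(\sigma)}.$$

In both cases these give

$$\|O\|^2\longrightarrow|\kappa|^k\,k!\;\nu(\nu-1)\cdots(\nu-k+1).\tag{4.2}$$

Exactly one factor is negative and none vanishes. Hence $\|O\|^2<0$ for suitable finite $s_i$.

Next let $O'=O-\langle O\rangle$. Its norm is $\|O\|^2-|\langle O\rangle|^2<0$, and its expectation value is zero. By (C), for $t_1\ll\dots\ll t_M$ the Gram matrix of the states $T_{t_i}O'$ is arbitrarily close to $\|O'\|^2$ times the identity. It is then negative definite. ∎

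For a real $O(n)$ vector field with $n>0$ we may take $\Psi'_s=\Psi_s$, so that $\kappa=1$. Up to normalization the state is

$$O=\det\big[\phi(x_i)\cdot\phi(y_j)\big]_{i,j=1}^k,\qquad k=\lfloor n\rfloor+2 .\tag{4.3}$$

The only dynamical information used is that the two-point function across the mirror is non-zero.

### 4.2 Example: the Potts model

Take the free random-cluster measure on $\mathbb Z^d$, with $d\ge2$, non-integer $q>1$ and edge parameter $0<p<1$. Suppose that there is no infinite cluster. In $d=2$ this includes the self-dual point [16].

The spins have type $[1]\in\widetilde{\rm Rep}\,S_q$. Their correlator is the average of the partition diagram defined by the clusters, with a factor $1/q$ per block. The measure is reflection invariant and mixing [16], and its clusters are finite, so (R), (C) and (F) hold.

On the simple summand of dimension $q-1$, the two-point function is $q^{-1}\mathbb P(x\leftrightarrow y)\,\delta\neq0$. Hence

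$$\det\big[\delta(\sigma_{x_i},\sigma_{y_j})-1/q\big]_{i,j=1}^{\lfloor q\rfloor+1}$$

has negative norm for well-separated points. The same holds in any scaling limit which clusters and has a non-zero spin two-point function.

### 4.3 Optimality

**Proposition 4.2.** *Consider the Gaussian $O(n)$ theory with $\langle\phi(x)\phi(y)\rangle=G(x,y)\,\delta$, where $G$ is a real reflection-positive kernel and $n>0$ is not an integer. Every singlet with fewer than $2\lfloor n\rfloor+4$ fields has non-negative norm.*

*Proof.* Expand in Wick-ordered products, which does not raise the degree. Different degrees are orthogonal, and singlets have even degree $2\ell$. For two Wick products contracted with morphisms $f$ and $g$, the inner product is

$$\sum_{\pi\in S_{2\ell}}\ \prod_i G(\theta x_i,y_{\pi(i)})\ (f,\pi g).\tag{4.4}$$

Here $\theta$ is the reflection, and $(\cdot,\cdot)$ is the form $n^{\#\text{loops}}$ on pairings of $2\ell$ points.

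This is a tensor product of two forms composed with a multiple of a self-adjoint projector, the symmetrizer. It is therefore non-negative whenever $(\cdot,\cdot)$ is. The eigenvalues of $(\cdot,\cdot)$ are

$$\prod_{(r,c)\in\lambda}(n+2c-r-1),$$

where $\lambda$ is a partition of $\ell$, and $r$ and $c$ label rows and columns [17]. Every factor is at least $n+1-\ell$, which is positive for $\ell\le\lfloor n\rfloor+1$. ∎

Two further Gaussian theories show that the assumptions of Theorem 3.2 cannot be dropped.

- **Without (C).** In one dimension take $G(t,t')=e^{-|t-t'|}$. The reflected kernel has rank one, so (4.4) sees only $\lambda=(\ell)$, with eigenvalue $n(n+2)\cdots(n+2\ell-2)$. The singlets are positive for every $n>0$, although $\mathbf n$ is visible.
- **Without (F).** Take a $U(n)$ field with $\Theta\psi(x)=\bar\psi(\theta x)$. Let $\langle\bar\psi(x)\psi(y)\rangle$ be the heat kernel for $x^0<y^0$, and zero otherwise. Every Wick-ordered singlet of positive degree contains $\bar\psi$ and is null. The singlets are positive for all $n$, although $\psi$ is visible.

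## 5 Non-integer spacetime dimension

We use the usual meaning of a real scalar field $\phi$ in dimension $d$ (see [3,18]). Its correlators are real symmetric functions $G_m$ of the squared distances $s_{ij}$, regarded as independent variables. Derivatives follow from the chain rule, with $\delta^\mu_\mu=d$. We need the $G_m$ only near configurations of distinct points in a plane, and we assume that they are smooth there.

The idea is to treat transverse rotations as an internal symmetry.

### 5.1 General theories

Write $x=(u,y)$, where $u$ lies in a plane containing the time axis. Let $V(u)=\partial_y\phi(u,y)|_{y=0}$. Since $s_{ij}=|u_i-u_j|^2+(y_i-y_j)^2$, the chain rule gives

$$\langle V(u_1)\cdots V(u_{2r})\rangle=\sum_{\text{pairings }P}\delta_P\prod_{\{i,j\}\in P}\Big(-2\frac{\partial}{\partial s_{ij}}\Big)G_{2r},\tag{5.1}$$

where $\delta_P$ is the Brauer diagram of $P$. Odd correlators vanish. So $V$ is a real vector field of a two-dimensional theory with symmetry $\widetilde{\rm Rep}\,O(d-2)$, and it satisfies (R).

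**Theorem 5.1** ("Non-integer $d$"). *Let $d>2$ be non-integer and let $G_2$ be non-constant. Suppose that $G_{m+m'}-G_mG_{m'}$ and its derivatives tend to zero when the last $m'$ points are translated to spatial infinity in the plane. Then*

$$\det\big[V(u_i)\cdot V(u'_j)\big]_{i,j=1}^{\lfloor d\rfloor}$$

*has negative norm for suitable points in the upper half-plane.*

*Proof.* By (5.1), the theory of $V$ satisfies (C). At distance $t$ from the mirror, $K_V=-2G_2'(4t^2)\,\delta$, and this is non-zero for some $t$. Apply Theorem 4.1 with $\kappa=1$ and $\nu=d-2$, so that $k=\lfloor d\rfloor$. ∎

### 5.2 Conformal theories

In a CFT we can reach $d>1$ and dispense with the preferred plane. Let $\phi$ be a real scalar primary of dimension $\Delta>0$, with $G_2=|x-x'|^{-2\Delta}$. We assume *identity dominance*: as $x$ and $x'$ approach a common point away from the insertions $X$,

$$\langle\phi(x)\phi(x')X\rangle=|x-x'|^{-2\Delta}\langle X\rangle+o\big(|x-x'|^{-2\Delta}\big).\tag{5.2}$$

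We require this locally uniformly, with $X$ allowed to contain derivatives. We also require that it can be differentiated once in each of $x$ and $x'$, each derivative costing a factor $|x-x'|^{-1}$ in the error. This is the leading term of the OPE when all other operators have ${\rm Re}\,\Delta>0$.

In radial quantization set $\phi(\tau,\omega)=e^{-\Delta\tau}\phi(e^{-\tau}\omega)$, where $\omega$ is a unit vector. The reflection is $\tau\to-\tau$. Integration over $\omega$ uses the standard angular weight $\sin^{d-2}\vartheta\,d\vartheta$, which is positive and integrable for $d>1$.

**Theorem 5.2** ("A scalar of negative norm"). *Let $d>1$ be non-integer, and assume (5.2). Then the theory has a state of negative norm. If $\Delta\ge(d-1)/2$, it has an $O(d)$-invariant one, built from $2\lfloor d\rfloor+3$ copies of $\phi$.*

*Proof.* Fix $\omega$ and let $V=\nabla_\omega\phi$ be the gradient along the sphere. As in (5.1), the correlators of $V$ on the line of fixed $\omega$ are morphisms of $\widetilde{\rm Rep}\,O(d-1)$. The two-point function of $\phi$ is $(2\cosh\tau_{12}-2\omega_1\cdot\omega_2)^{-\Delta}$, and so

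$$\langle V(-\tau,\omega)V(\tau,\omega)\rangle=2\Delta\,(2\sinh\tau)^{-2\Delta-2}\,\delta .$$

By (5.2), the field $(2\sinh\tau)^{\Delta+1}V(\tau,\omega)$ is decoupling as $\tau\to0^+$, with limit $2\Delta\,\delta$. Theorem 4.1 with $\nu=d-1$ gives fixed positive $\tau_i,\tau_j'$ such that

$$O(\omega)=\det\big[V(\tau_i,\omega)\cdot V(\tau'_j,\omega)\big]_{i,j=1}^{\lfloor d\rfloor+1}$$

has negative norm. This proves the first claim.

To average over $\omega$ without losing the sign, we insert one more field close to the mirror:

$$\Xi_\varepsilon=\int d\omega\ \phi(\varepsilon,\omega)\,O(\omega).$$

Its norm is a positive multiple of $\int_0^\pi H_\varepsilon(\vartheta)\sin^{d-2}\vartheta\,d\vartheta$, where $\omega\cdot\omega'=\cos\vartheta$ and

$$H_\varepsilon(\vartheta)=\big\langle\phi(-\varepsilon,\omega')\,\phi(\varepsilon,\omega)\,\Theta O(\omega')\,O(\omega)\big\rangle .$$

All points lie in the plane spanned by $\omega$ and $\omega'$. The correlator $\langle\Theta O(\omega')O(\omega)\rangle$ is continuous in $\vartheta$ and negative at $\vartheta=0$. By (5.2) there are $c,\vartheta_0>0$ such that

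$$H_\varepsilon(\vartheta)\le-c\,(2\cosh2\varepsilon-2\cos\vartheta)^{-\Delta}\qquad\text{for } \varepsilon,\vartheta\le\vartheta_0 .$$

The integral over $[0,\vartheta_0]$ therefore tends to $-\infty$ as $\varepsilon\to0$. This follows by monotone convergence of the bound, since $d-2-2\Delta\le-1$.

For $\vartheta\ge\vartheta_0$ the insertions stay distinct even at $\varepsilon=0$, so $H_\varepsilon$ is uniformly bounded there. Hence $\|\Xi_\varepsilon\|^2<0$ for small $\varepsilon$. ∎

If the OPE converges, $\Xi_\varepsilon$ is a sum of local operators at the origin. The angular integral retains only Lorentz scalars. Some scalar local operator must then have negative norm in radial quantization.

Any real irrelevant scalar primary satisfying (5.2) can serve as $\phi$. Theorem 5.2 thus establishes the conjecture of [3] at finite $\epsilon$, for any non-perturbative definition of the Wilson–Fisher fixed point having the properties stated above.

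## 6 Discussion and conclusions

The obstruction to unitarity found in [1] does not depend on conformal symmetry. Each field can be decoupled from the others together with its mirror image. The inner product then reduces to a closed string diagram, whose sign is fixed by the category. In a clustering theory this is the only obstruction separating positive singlets from a fully unitary theory.

We have not constructed interacting theories in non-integer $d$. Section 5 shows that no such construction can be unitary if it has the stated properties. Two questions also remain open:

- Can one bound the scaling dimension of the lightest negative-norm operator in an interacting CFT? We determine how many fields suffice, but not how light the resulting state is.
- When is the violation visible in the four-point function of the lightest scalar? This is the case relevant to the numerical bootstrap, and (4.3) involves higher correlators.

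## A Proof of Proposition 3.3

We use the Doplicher–Roberts theorem [11] in the form given in [12, Appendix B]. Let $\mathcal U$ be a $\mathbb C$-linear symmetric monoidal $\dagger$-category with finite-dimensional Hom spaces and ${\rm End}(\mathbf 1)=\mathbb C$. Suppose that:

- $f^\dagger f=0$ implies $f=0$;
- the braiding is unitary;
- $\mathcal U$ has duals, orthogonal direct sums and isometric ranges of projections.

Then $\mathcal U$ is equivalent, as a symmetric monoidal $\dagger$-category, to ${\rm Rep}(G,z)$ with $G$ compact.

**Tensor products.** Let $K\in\mathcal K(a)$ and $L\in\mathcal K(b)$ be non-zero, with $a$ and $b$ simple. Then $K\boxtimes L$ is non-degenerate. For every simple summand $c$ of $a\otimes b$, the form $Q_c$ in (2.1) is non-zero. So $(K\boxtimes L)[f]\ne0$ for some $f:c\to a\otimes b$, and $\mathcal K(c)\neq0$. This proves (a).

From now on assume $\mathcal K(\mathbf 1)=[0,\infty)$.

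**Each simple object has one sign.** Let $c\in\mathcal C'$ be simple, and choose non-zero $K_c\in\mathcal K(c)$ and $L\in\mathcal K(c^*)$. The space ${\rm Hom}(\mathbf 1,c\otimes c^*)$ is spanned by a single morphism $f$. By non-degeneracy, $(K_c\boxtimes L)[f]\ne0$.

If $-K_c$ were also in $\mathcal K(c)$, then $\mathcal K(\mathbf 1)$ would contain both signs. Hence $\mathcal K(c)=[0,\infty)K_c$. With this choice of $K_c$, every $K\in\mathcal K(b)$ has all its forms $Q_c$ positive semidefinite. They are positive definite when $K$ is non-degenerate.

**The $\dagger$-category.** The objects of $\mathcal U$ are pairs $(b,K)$, with $b\in\mathcal C'$ and $K\in\mathcal K(b)$ non-degenerate. The morphisms are those of $\mathcal C$, and the tensor product is $(b\otimes b',K\boxtimes L)$.

Every $b\in\mathcal C'$ admits such a form: pull back the $K_c$ along the projections onto simple summands, and add. So the forgetful functor $\mathcal U\to\mathcal C'$ is a symmetric tensor equivalence. In particular $\mathcal U$ has duals.

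For $f:(b,K)\to(b',L)$, non-degeneracy of $K$ defines a unique $f^\dagger$ by

$$L\circ(f^*\otimes{\rm id})=K\circ({\rm id}\otimes f^\dagger).\tag{A.1}$$

This operation is antilinear and reverses composition. It is involutive because $K$ and $L$ are Hermitian. Naturality and symmetry of $\beta$ show that it respects $\otimes$ and that $\beta$ is unitary.

If $f\ne0$, choose a simple $c$ and $g:c\to b$ with $fg\neq0$. Definiteness gives

$$0\neq L[fg]=K(g,f^\dagger fg),$$

so $f^\dagger f\ne0$.

Orthogonal sums of forms give orthogonal direct sums. Given $p=p^\dagger=p^2$ on $(b,K)$, split it in $\mathcal C$, with inclusion $\iota$. The form $K[\iota]$ is non-degenerate by definiteness, and it makes $\iota$ an isometry. The self-adjoint idempotents $\iota\iota^\dagger$ and $p$ have the same range, so they are equal.

The Doplicher–Roberts theorem now applies. It gives an equivalence $F:\mathcal C'\to{\rm Rep}(G,z)$ and, for each $(b,K)\in\mathcal U$, a positive inner product $\langle\cdot,\cdot\rangle_K$ on $F(b)$. These inner products are compatible with $\dagger$ and with tensor products.

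**The conjugation.** Define an antilinear map $j_K:F(b)\to F(b^*)$ by

$$F(K)(j_Kv\otimes w)=\langle v,w\rangle_K .\tag{A.2}$$

For $f:(b,K)\to(b',L)$, equation (A.1) gives

$$F(L)\big(F(f^*)j_Kv\otimes w\big)=\langle v,F(f^\dagger)w\rangle_K=\langle F(f)v,w\rangle_L .$$

Thus $F(f^*)\,j_K=j_L\,F(f)$. Taking $f={\rm id}$ shows that $j=j_K$ does not depend on $K$. The same identity shows that $j$ is natural.

On $F(\mathbf 1)$ it is complex conjugation. The braiding in the definition of $\boxtimes$ gives $j(v\otimes w)=(-1)^{|v||w|}jv\otimes jw$.

Applying naturality to the morphism $K$ itself, and using $K^*=K\circ\beta$, we find

$$\overline{F(K)(u\otimes w)}=F(K)(jw\otimes ju).$$

For $u=jv$ this reads $\langle w,v\rangle_K=\langle w,j^2v\rangle_K$. Hence $j^2=1$.

Finally, (A.2) gives $F(K)(jv\otimes v)\ge0$ for every non-degenerate $K\in\mathcal K(b)$. For an arbitrary $K'\in\mathcal K(b)$, the form $K'+\varepsilon K$ is non-degenerate, since its forms $Q_c$ are positive definite. Letting $\varepsilon\to0^+$ proves (b). ∎
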